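\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\supp}{supp}
\newcommand{\ui}{\underline i}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fp}{\mathfrak p}
\newcommand{\hg}{\widehat{\mathfrak g}}
\newcommand{\hq}{\widehat{\mathfrak q}}
\newcommand{\hG}{\widehat G}
\newcommand{\hQ}{\widehat Q}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\Ns}{N_{\mathrm{sh}}}
\newcommand{\Nl}{N_{\mathrm{lg}}}
\newcommand{\dn}{{\downarrow}}

\begin{document}

\title[Automorphism groups of BSDH-varieties]{Automorphism groups of Bott-Samelson-Demazure-Hansen varieties for all types and all words}
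\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a complex simple group of adjoint type, and let $Z(\ui)$ be the Bott-Samelson-Demazure-Hansen variety of a word $\ui$ in the simple reflections, reduced or not. We determine the group $\Aut(Z(\ui))$. We give its Lie algebra, the weights of this Lie algebra, a Levi subgroup and the group of components. Chary, Kannan and Parameswaran showed that, for reduced words in simply laced types, the identity component is a quotient of a parabolic subgroup of $G$. In the other types there can be further automorphisms. We show that they are indexed by an explicit set of short roots, and that they all come from a larger simple group $\hG\supset G$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $G$ is a simple algebraic group of adjoint type over $\mathbb C$, with maximal torus $T$, Weyl group $W$ and root system $R$. Fix positive roots $R^+$, with simple roots $S=\{\alpha_1,\dots,\alpha_n\}$ and highest root $\alpha_0$. Let $B\supset T$ be the Borel subgroup whose roots are the \emph{negative} ones. We write $s_i$, $\omega_i$ and $P_{\alpha_i}\supset B$ for the reflection, the fundamental weight and the minimal parabolic subgroup attached to $\alpha_i$. We put $\langle\lambda,\alpha\rangle=2(\lambda,\alpha)/(\alpha,\alpha)$, and $\mu\le\lambda$ means that $\lambda-\mu$ is a sum of simple roots. For $v\in W$, let $X(v)\subset G/B$ be the Schubert variety, and let $\supp(v)$ be the set of simple roots occurring in a reduced expression of $v$.

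A word $\ui=(i_1,\dots,i_r)$ in the letters $1,\dots,n$ defines the Bott-Samelson-Demazure-Hansen variety (BSDH-variety for short)
\[
Z=Z(\ui)=P_{\alpha_{i_1}}\times^B\cdots\times^BP_{\alpha_{i_r}}/B .
\]
The map $\phi_k:Z\to G/B$, $[p_1,\dots,p_r]\mapsto p_1\cdots p_kB$, has a Schubert variety $X(v_k)$ as its image. We set $v_0=1$, $w=v_r$ and $\phi=\phi_r$. If $\ui$ is reduced, then $w=s_{i_1}\cdots s_{i_r}$ and $\phi$ is a desingularization of $X(w)$.

For reduced words, the identity component $\Aut^0(Z)$ was studied by Chary, Kannan and Parameswaran \cite[Theorem 7.3]{CKP}. They attach to $\ui$ a parabolic subgroup $P_J$ of $G$, and prove that $\Aut^0(Z)\simeq P_J$ when $w$ is the longest element. For simply laced $G$ they describe $\Aut^0(Z)$ for every $w$: it is a quotient of a parabolic subgroup, and it is isomorphic to $P_J$ exactly when $w^{-1}(\alpha_0)<0$. In the remaining types they determine the rank, and show that the last condition holds exactly when $\Aut^0(Z)$ contains a copy of $P_J$.

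The later papers \cite{CK,KS1,KS2} on non simply laced groups concern rigidity for special reduced expressions of the longest element. Closer to our subject, Occhetta and Sol\'a Conde \cite{OS} explain certain deformations of towers of BSDH-varieties of types $B_2$, $G_2$ and $F_4$ by automorphisms of Schubert varieties. Subgroups of a power of $G$ acting on $Z$ appear in \cite[Section 6]{An}. A paper on non reduced words is listed as in preparation in \cite{Ch}; we know of no published version.

In this article we determine the whole automorphism group, with no hypothesis on $G$ or on $\ui$. We need some more notation to state the results.

If $G$ is simply laced, all roots are called long. Let $R_0$ be the set of roots in the span of the short simple roots; all of them are short. For $v\in W$, put
\[
N(v)=\{\gamma\in R^+: v^{-1}(\gamma)<0\},\qquad N'(v)=\{\gamma\in N(v): v^{-1}(\gamma)\notin R_0\}.
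\]
Let $\Ns(v)$ and $\Nl(v)$ be the sets of short and of long roots in $N(v)$. For $A\subset R^+$, let $\dn A$ be the set of positive roots which are $\le$ some element of $A$. Define
\[
E(v)=\bigl\{\mu \text{ short}:\ \mu\in\dn\Ns(v)\cap\dn\Nl(v),\ \ \mu\notin\dn(\Ns(v)\cap N'(v))\bigr\}.
\]

Two letters are \emph{adjacent}, written $i\sim j$, if $\langle\alpha_i,\alpha_j\rangle<0$. A position $k\in\{1,\dots,r\}$ is \emph{initial} if there is no $m<k$ with $i_m\sim i_k$. It is \emph{early} if there are no $p<m<k$ with $i_p=i_k$ and $i_m\sim i_k$. Let $a$ and $d$ be the numbers of initial and of early positions. The set $J=\{\alpha_{i_k}:k\text{ initial}\}$ consists of pairwise orthogonal roots, and $P_J\supset B$ is the corresponding parabolic subgroup. Finally, put $\delta_k=-v_{k-1}(\alpha_{i_k})$ and
\[
F_k=\begin{cases}
\bigl\{\mu\in R^+:\ \{\gamma\in N'(v_{k-1}):\gamma\ge\mu\}=\{\delta_k\}\bigr\}&\text{if $\alpha_{i_k}$ is long},\\[2pt]
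\bigl\{\mu\in R^+\text{ short}:\ \{\gamma\in \Ns(v_{k-1}):\gamma\ge\mu\}=\{\delta_k\}\bigr\}&\text{if $\alpha_{i_k}$ is short}.
\end{cases}
\]
For a reduced word, $a=|J|$, $d=|\supp(w)|$, and every $F_k$ is empty because $\delta_k<0$.

If $G$ is simply laced, let $\hG=G$. If $G$ has type $B_n$, $C_n$, $F_4$ or $G_2$, let $\hG\supset G$ be the adjoint group of type $D_{n+1}$, $A_{2n-1}$, $E_6$ or $B_3$ respectively. Our main results are the following.

\begin{enumerate}
\item The $T$-character of the Lie algebra of $\Aut(Z)$ is (Theorem \ref{character})
\[
\sum_{k\text{ initial}}e^{\alpha_{i_k}}+d+\sum_{\beta\in\dn N(w)}e^{-\beta}+\sum_{\mu\in E(w)}e^{-\mu}+\sum_{k=1}^r\sum_{\mu\in F_k}e^{-\mu}.
\]
\item $\Aut^0(Z)$ is an explicit subquotient of $\hG^r$. Its Levi subgroups are isogenous to $PGL_2^{\,a}\times\mathbb G_m^{\,d-a}$ (Theorem \ref{connected}).
\item If $\ui$ is reduced, $\Aut^0(Z)$ is a quotient of an explicit subgroup of $\hG$ containing $P_J$ (Theorem \ref{reduced}).
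\item The natural map $P_J\to\Aut^0(Z)$ is surjective if and only if $E(w)$ and all the $F_k$ are empty. The two groups are isomorphic if and only if, in addition, $w^{-1}(\alpha_0)<0$ (Corollary \ref{parabolic}).
\item $\Aut(Z)\simeq\Aut^0(Z)\rtimes\Sigma(\ui)$ for an explicit group $\Sigma(\ui)$ of permutations of the positions (Theorem \ref{full}).
\end{enumerate}

The set $E(w)$ is empty if $G$ is simply laced or if $w$ is the longest element. These are the cases in which \cite{CKP} computes $\Aut^0(Z)$. In general it can be large: in type $C_n$ there are reduced words for which $P_J$ is a subgroup of codimension $\binom n2$ in $\Aut^0(Z)$.

The plan of the paper is the following. Section 2 collects preliminaries on $B$-modules. In Section 3 we embed $G/B$ in a partial flag variety of $\hG$, and prove that every section of $T_{G/B}$ over a Schubert variety comes from the Lie algebra of $\hG$. This is the key step. In Section 4 we pass from these sections to vector fields on $Z$. Section 5 describes $Z$ by incidence conditions and constructs the action of $P_J$. Section 6 treats $\Aut^0(Z)$. Section 7 treats the group of components and ends with examples.

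\section{Preliminaries}

Lie algebras are denoted by gothic letters, and $x_{\pm\alpha}$ ($\alpha\in S$) are Chevalley generators. We identify the Lie algebra of $\Aut(Z)$ with $H^0(Z,T_Z)$ (see \cite{MO}). When fundamental weights occur, subgroups of $G$ are tacitly replaced by their preimages in the simply connected cover.

Put $Z_k=Z(i_1,\dots,i_k)$, and let $\pi_k:G/B\to G/P_{\alpha_{i_k}}$ be the projection. Then $Z_k$ is the fibre product of $\pi_k\phi_{k-1}:Z_{k-1}\to G/P_{\alpha_{i_k}}$ and $\pi_k$. It is thus a $\mathbb P^1$-bundle over $Z_{k-1}$, with a section given by $\phi_{k-1}$. In particular, $(\phi_1,\dots,\phi_r)$ embeds $Z$ in $(G/B)^r$.

For a $B$-module $M$, let $\cL(M)$ be the associated bundle on $G/B$, and put $H^j(v,M)=H^j(X(v),\cL(M))$. We have $T_{G/B}=\cL(\fg/\fb)$, and the relative tangent bundle of $\pi_k$ is $\cL(\alpha_{i_k})$. By \cite[Theorem 3.3.4]{BK}, $R\pi_{k*}\cO_{X(v)}=\cO_{\pi_k(X(v))}$. Induction and flat base change give $R\phi_{k*}\cO_Z=\cO_{X(v_k)}$. Hence, for every word,
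\[
H^j(Z,\phi_k^*\cL(M))=H^j(v_k,M).
\]

Suppose that $M$ is a $B$-submodule of a $G$-module $V'$. Then $\cL(M)$ is a subbundle of the trivial bundle with fibre $V'$. Since $BvB/B$ is dense in $X(v)$, we get
\begin{equation}\label{core}
H^0(v,M)=\bigcap_{gB\in X(v)}gM=\text{the largest $B$-submodule of $V'$ contained in }vM.
\end{equation}

Let $V$ be the irreducible $G$-module whose highest weight is the highest short root, with $V=0$ in the simply laced case. It is self-dual, and its nonzero weights are the short roots, each with multiplicity one.

\begin{lemma}\label{span}
Let $\mu\in R^+$. The $B$-module generated by $\fg_{-\mu}$ is $\bigoplus_{\gamma\ge\mu}\fg_{-\gamma}$. If $\mu$ is short, the $B$-module generated by $V_{-\mu}$ is $\bigoplus_{\gamma\ge\mu}V_{-\gamma}$.
\end{lemma}

\begin{proof}
Let $\gamma>\mu$ be a root. Some simple root $\alpha$ occurring in $\gamma-\mu$ satisfies $(\gamma-\mu,\alpha)>0$. So $(\gamma,\alpha)>0$ or $(\mu,\alpha)<0$, and accordingly $\gamma-\alpha$ or $\mu+\alpha$ is a root between $\mu$ and $\gamma$. If $\mu$ and $\gamma$ are short, this root is $s_\alpha(\gamma)$ or $s_\alpha(\mu)$, so it is short too. By induction, $\mu$ and $\gamma$ are joined by a chain of roots (of short roots, in the second case) whose successive differences are simple. The representation theory of $sl_2$, applied at each step, proves the lemma.
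\end{proof}

A \emph{Demazure module} in an irreducible $G$-module is a $B$-submodule generated by an extremal weight vector. We recall a theorem of Kashiwara \cite[Propositions 3.2.3 and 3.3.5]{Kas}, specialized at $q=1$ and stated for our choice of $B$. Every irreducible $G$-module has a basis of weight vectors which, for each $\alpha\in S$, is partitioned into \emph{$\alpha$-strings} with weights of the form $\lambda,\lambda-\alpha,\dots,s_\alpha(\lambda)$, such that:
\begin{itemize}
\item each Demazure module $K$ is spanned by a subset of the basis, and this subset meets each $\alpha$-string in the empty set, in its lowest element, or in the whole string;
\item the $P_\alpha$-module generated by $K$ is a Demazure module, and it is spanned by the $\alpha$-strings which meet $K$.
\end{itemize}

The next lemma belongs to the theory of Schubert filtrations of Polo and van der Kallen (see \cite{vdK}). We include a short proof.

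\begin{lemma}\label{acyclic}
Let $M$ be a $B$-submodule of an irreducible $G$-module. Assume that its annihilator $M^\perp$ in the dual module is a sum of Demazure modules. Then $H^j(v,M)=0$ for all $v\in W$ and $j\ge1$.
\end{lemma}

\begin{proof}
Let $\alpha\in S$. By \eqref{core}, $H^0(s_\alpha,M)$ is the annihilator of the $P_\alpha$-module generated by $M^\perp$. So it satisfies the hypothesis of the lemma, and its dimension is the total size of the $\alpha$-strings which miss $M^\perp$.

By Riemann-Roch, the Euler characteristic of $\cL(M)$ on $X(s_\alpha)\simeq\mathbb P^1$ is the sum of $1-\langle\lambda,\alpha\rangle$ over the weights $\lambda$ of the basis vectors outside $M^\perp$. A string which misses $M^\perp$ contributes its size. A string of size $m+1$ which meets $M^\perp$ only in its lowest element contributes $m-m=0$. Hence $H^1(s_\alpha,M)=0$.

If $v=us_\alpha$ with $l(v)=l(u)+1$, the Leray spectral sequence now gives $H^j(v,M)=H^j(u,H^0(s_\alpha,M))$. We conclude by induction on $l(v)$.
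\end{proof}

\section{Cohomology of the tangent bundle of $G/B$ on a Schubert variety}

Assume for the moment that $G$ is not simply laced. We use the classical embeddings $G\subset\hG$. Three of them occur in Demazure's determination of the automorphism groups of the varieties $G/P$ \cite{De}. They have the following properties, for suitable $\widehat T\supset T$ and $\widehat B\supset B$.
\begin{itemize}
\item The simple roots of $\hG$ are $\alpha'$ for $\alpha\in S$, and $\alpha''$ for short $\alpha\in S$. Both restrict to $\alpha$ on $T$. We have $x_{\pm\alpha}=x_{\pm\alpha'}$ for long $\alpha$, and $x_{\pm\alpha}=x_{\pm\alpha'}+x_{\pm\alpha''}$ for short $\alpha$.
\item The roots $\alpha'$ form a diagram of type $A$, and so do the roots $\alpha''$, both with the adjacency relation of $S$. The only other edge joins $\alpha''$ to $\beta'$, where $\alpha$ is the short end and $\beta$ the long end of the multiple edge of $S$. (In type $G_2$, $\alpha''$ is the short simple root of $B_3$.)
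\item $\hg=\fg\oplus V$ as a $G$-module, and this sum is orthogonal for the Killing form.
\end{itemize}
If $G$ is simply laced, we put $\alpha'=\alpha$. From now on $G$ is arbitrary again.

Let $\hQ\supset\widehat B$ be the parabolic subgroup whose Levi factor has the simple roots $\alpha''$. For $\alpha\in S$, let $\hQ_\alpha$ be obtained from $\hQ$ by adding $\alpha'$ to the Levi factor. Then $G\cap\hQ=B$ and $G\cap\hQ_\alpha=P_\alpha$. So we have closed embeddings
\[
G/B\subset\hG/\hQ,\qquad G/P_\alpha\subset\hG/\hQ_\alpha .
\]
With $R_0^+=R_0\cap R^+$, consider the $B$-modules
\[
\fp_0=\fb\oplus\bigoplus_{\gamma\in R_0^+}\fg_\gamma,\qquad M_1=\bigoplus_{\lambda\le0}V_\lambda,\qquad M_2=M_1\oplus\bigoplus_{\gamma\in R_0^+}V_\gamma .
\]

\begin{lemma}\label{two}{\ }
\begin{enumerate}
\item The projections of $\hg$ onto $V$ and onto $\fg$ give exact sequences of $B$-modules
\[
0\to\fb\to\hq\to M_2\to0,\qquad 0\to M_1\to\hq\to\fp_0\to0 .
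\]
\item If $M$ is one of $\fp_0$, $M_1$, $M_2$, $\hq$, then $H^j(v,M)=0$ for all $v\in W$ and $j\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Proof of (1): The Lie algebra of $\widehat B$ is the sum of the $T$-weight spaces of $\hg$ of weight $\le0$. So it equals $\fb\oplus M_1$. The other $T$-weights of $\hq$ are the $\gamma\in R_0^+$, each with multiplicity one.

As $\alpha$ runs over the short simple roots, the $x_{\pm\alpha'}$ and the $x_{\pm\alpha''}$ generate two commuting subalgebras of type $A$. The $x_{\pm\alpha}$ generate the diagonal in their product. The line $\hq_\gamma$ is a root space of the second factor. It is therefore neither contained in $\fg$ nor orthogonal to $\fg_{-\gamma}$. So it projects isomorphically onto both $V_\gamma$ and $\fg_\gamma$.

Proof of (2): The annihilator of $\fp_0$ is $\bigoplus_{\gamma\in R^+\setminus R_0}\fg_{-\gamma}$. By Lemma \ref{span}, it is generated by the $x_{-\alpha}$ with $\alpha\in S$ long, and these vectors are extremal. The annihilators of $M_1$ and $M_2$ in $V$ are sums of weight spaces of nonzero weight, all of which are extremal. So Lemma \ref{acyclic} applies to these three modules. The second sequence in (1) gives the result for $\hq$.
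\end{proof}

Let $\mu\in R^+$. By \eqref{core} and Lemma \ref{span} we have the following criteria, where $\mu$ is short in the last two:
\begin{equation}\label{criteria}
\begin{aligned}
\fg_{-\mu}\subset H^0(v,\fb)&\iff\mu\notin\dn N(v),\\
\fg_{-\mu}\subset H^0(v,\fp_0)&\iff\mu\notin\dn N'(v),\\
V_{-\mu}\subset H^0(v,M_1)&\iff\mu\notin\dn\Ns(v),\\
V_{-\mu}\subset H^0(v,M_2)&\iff\mu\notin\dn(\Ns(v)\cap N'(v)).
\end{aligned}
\end{equation}

The vanishing statement in the next proposition is due to Kannan \cite{Kan}.

\begin{proposition}\label{sections}
Let $v\in W$.
\begin{enumerate}
\item $H^j(v,\fg/\fb)=0$ for $j\ge1$. Restriction of vector fields from $\hG/\hQ$ to $X(v)$ gives
\[
H^0(v,\fg/\fb)\simeq\bigl(\fg\oplus H^0(v,M_2)\bigr)/H^0(v,\hq).
\]
\item The cokernel $H^1(v,\fb)$ of $\fg\to H^0(v,\fg/\fb)$ has character $\sum_{\mu\in E(v)}e^{-\mu}$.
\item The image of $\fb$ in $H^0(v,\fg/\fb)$ has character $|\supp(v)|+\sum_{\beta\in\dn N(v)}e^{-\beta}$.
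\end{enumerate}
\end{proposition}

\begin{proof}
Proof of (1): We have $\fg+\hq=\fg\oplus M_2$. Apply Lemma \ref{two}(2) to the exact sequence $0\to\hq\to\fg\oplus M_2\to\fg/\fb\to0$.

Proof of (2): By Lemma \ref{two},
\[
\ch H^1(v,\fb)=\ch H^0(v,M_2)-\ch H^0(v,M_1)-\ch H^0(v,\fp_0)+\ch H^0(v,\fb).
\]
Every weight of $H^1(v,\fb)$ is a negative short root \cite[Lemma 4.2]{CKP}. So let $\mu\in R^+$ be short. We compute the multiplicity of $-\mu$ by \eqref{criteria}. If $\mu\in\dn(\Ns(v)\cap N'(v))$, all four terms contribute $0$. Otherwise, put $x=0$ if $\mu\in\dn\Ns(v)$ and $x=1$ if not, and define $y$ in the same way from $\Nl(v)$. Since $N'(v)=\Nl(v)\cup(\Ns(v)\cap N'(v))$, the multiplicity is $1-x-y+xy=(1-x)(1-y)$.

Proof of (3): The negative weights are given by \eqref{criteria}. The weights of $T$ on the open cell of $X(v)$ form the set $-N(v)$, which generates the same lattice as $\supp(v)$. This gives the multiplicity of the weight $0$.
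\end{proof}

\section{The global sections of the tangent bundle on $Z(\ui)$}

Let $D_k\subset Z$ be the preimage of the section of $Z_k\to Z_{k-1}$. The divisors $D_1,\dots,D_r$ have simple normal crossings, and their intersection is the base point $o$. Let $\Theta\subset T_Z$ be the sheaf of vector fields tangent to all of them, and let $\mathfrak m$ be the ideal sheaf of $o$. Local sections of $\Theta$ vanish at $o$. So $d\phi$ maps $\Theta$ into $\mathfrak m\,\phi^*T_{G/B}$.

\begin{lemma}\label{log}
For every word, $H^1(Z,\Theta)=0$, and $d\phi$ identifies $H^0(Z,\Theta)$ with the space of sections in $H^0(w,\fg/\fb)$ which vanish at the base point.
\end{lemma}

\begin{proof}
We show by induction on $r$ that $d\phi:\Theta\to\mathfrak m\,\phi^*T_{G/B}$ induces isomorphisms on all cohomology groups. For $r=0$ both sheaves are zero.

Let $f:Z\to Z'=Z_{r-1}$ be the projection, and use primes for objects on $Z'$. Identify $D_r$ with $Z'$, so that $\phi|_{D_r}=\phi'$. Restriction to $D_r$ gives surjections
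\[
\Theta\to\Theta',\qquad\mathfrak m\,\phi^*T_{G/B}\to\mathfrak m'\,\phi'^*T_{G/B},
\]
which are compatible with $d\phi$ and $d\phi'$. Let $\mathcal K$ be the kernel of the first. The kernel of the second is $\phi^*T_{G/B}(-D_r)$.

In a local trivialization of $f$ with $D_r=\{t=0\}$, we have $\Theta=f^*\Theta'\oplus\cO\,t\partial_t$ and $\mathcal K=t f^*\Theta'\oplus\cO\,t\partial_t$. Writing $T_f$ for the relative tangent bundle, we obtain exact sequences
\begin{gather*}
0\to T_f(-D_r)\to\mathcal K\to (f^*\Theta')(-D_r)\to0,\\
0\to T_f(-D_r)\to\phi^*T_{G/B}(-D_r)\to\bigl(f^*(\pi_r\phi')^*T_{G/P_{\alpha_{i_r}}}\bigr)(-D_r)\to0 .
\end{gather*}
The map $d\phi$ is the identity on the left terms. The right terms restrict to sums of copies of $\cO(-1)$ on the fibres of $f$, so they have no cohomology. Thus $d\phi$ induces isomorphisms on the cohomology of the two kernels. The five lemma completes the induction.

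Finally, evaluation at the base point maps $H^0(w,\fg/\fb)$ onto $\fg/\fb$, and $H^1(w,\fg/\fb)=0$. Hence $H^1(Z,\mathfrak m\,\phi^*T_{G/B})=0$.
\end{proof}

The quotient $T_Z/\Theta$ is the direct sum of the normal bundles of the $D_k$. The divisor $D_k$ is a tower of $\mathbb P^1$-bundles over $Z_{k-1}$, and its normal bundle is the pull back of $\phi_{k-1}^*\cL(\alpha_{i_k})$. Lemma \ref{log} therefore gives two exact sequences of $B$-modules:
\begin{gather}
0\to H^0(Z,\Theta)\to H^0(Z,T_Z)\to\bigoplus_{k=1}^rH^0(v_{k-1},\alpha_{i_k})\to0,\label{seq1}\\
0\to\fb/H^0(w,\fb)\to H^0(Z,\Theta)\to H^1(w,\fb)\to0.\label{seq2}
\end{gather}

\begin{lemma}\label{normal}
Let $v=v_{k-1}$ and $\alpha=\alpha_{i_k}$. The module $H^0(v,\alpha)$ is multiplicity free, and its weights are the following:
\begin{enumerate}
\item $-\mu$, for $\mu\in F_k$;
\item $\alpha$, if $k$ is initial;
\item $0$, if $k$ is early and $\alpha\in\supp(v)$.
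\end{enumerate}
\end{lemma}

\begin{proof}
The $B$-module $\mathbb C_\alpha$ is $(\fp_0\oplus\fg_\alpha)/\fp_0$ if $\alpha$ is long, and $(M_1\oplus V_\alpha)/M_1$ if $\alpha$ is short. By Lemma \ref{two}(2), $H^0(v,\alpha)$ is accordingly
\[
H^0(v,\fp_0\oplus\fg_\alpha)/H^0(v,\fp_0)\quad\text{or}\quad H^0(v,M_1\oplus V_\alpha)/H^0(v,M_1).
\]
So its weights lie in $R\cup\{0\}$. Let $\alpha$ be long. By \eqref{core} and Lemma \ref{span}, $\fg_{-\mu}$ lies in the numerator if and only if no element of $N'(v)\setminus\{\delta_k\}$ is $\geq\mu$. Together with \eqref{criteria}, this shows that the negative weights are those in (1). For short $\alpha$ the argument is the same, with $\Ns(v)$ in place of $N'(v)$.

Let $U^+$ be the unipotent subgroup with roots $R^+$. On the open set $U^+B/B$, the bundle $\cL(\alpha)$ is trivialized by a section of weight $\alpha$. A section of weight $\lambda$ on $X(v)$ is thus given by the restriction of a function on $U^+$ of weight $\lambda-\alpha\le0$. If $\lambda\geq0$, there are two cases. Either $\lambda=\alpha$ and the function is constant, or $\lambda=0$ and it is a multiple of the coordinate $t_\alpha$ of the root $\alpha$.

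Consider the weight $\alpha$. If $k$ is not initial, $X(v)$ contains a curve $X(s_j)$ with $j\sim i_k$. The bundle $\cL(\alpha)$ has negative degree on it, so every section vanishes at the base point, and $\alpha$ is not a weight. If $k$ is initial, $X(v)$ lies in the orbit of the base point under a Levi subgroup which normalizes the subalgebra $sl_{2,\alpha}\subset\fp_\alpha$ generated by $x_{\pm\alpha}$. Then $x_\alpha\in H^0(v,\fp_\alpha)$, and it gives a nonzero section of $\cL(\fp_\alpha/\fb)=\cL(\alpha)$.

Consider the weight $0$. If $\alpha\notin\supp(v)$, then $t_\alpha$ vanishes on $X(v)$. Assume that $\alpha\in\supp(v)$. A nonzero section of weight $0$ is then nonzero on $X(s_\alpha)$. If $k$ is not early, we have $X(s_\alpha)\subset X(s_\alpha s_j)\subset X(v)$ for some $j\sim i_k$. This surface is covered by curves on which $\cL(\alpha)$ has negative degree, so $0$ is not a weight.

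If $k$ is early, every point of $X(v)$ has the form $g_1g_2B$. Here $g_1$ lies in the Levi subgroup with simple roots $S\setminus\{\alpha\}$, and $g_2$ lies in the one whose simple roots are $\alpha$ and those orthogonal to $\alpha$. The fundamental coweight $\varpi$ of $\alpha$ satisfies $(g_1g_2)^{-1}\varpi\in\varpi+sl_{2,\alpha}\subset\fp_\alpha$. So it gives a section of weight $0$, which is nonzero on $X(s_\alpha)$.
\end{proof}

\begin{theorem}\label{character}
For every $G$ and every word $\ui$,
\[
\ch H^0(Z,T_Z)=\sum_{k\text{ initial}}e^{\alpha_{i_k}}+d+\sum_{\beta\in\dn N(w)}e^{-\beta}+\sum_{\mu\in E(w)}e^{-\mu}+\sum_{k=1}^r\sum_{\mu\in F_k}e^{-\mu}.
\]
\end{theorem}

\begin{proof}
Combine \eqref{seq1} and \eqref{seq2} with Proposition \ref{sections} and Lemma \ref{normal}. For the weight $0$, note that the early positions not counted in Lemma \ref{normal}(3) are the first occurrences of the letters. Their number is $|\supp(w)|$.
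\end{proof}

\section{Action of the parabolic subgroup $P_J$ on $Z(\ui)$}

We use a form of Magyar's realization of $Z$ as a configuration variety \cite{Ma}. Let $P^j\supset B$ be the maximal parabolic subgroup attached to $\omega_j$. Put $Y_j=G/P^j$, with base point $o_j$. Points of $Y_i$ and $Y_j$ are called \emph{incident} if they are images of one point of $G/B$. Let $y_k:Z\to Y_{i_k}$ be the map induced by $\phi_k$.

For a position $l$ and a letter $j$, let $l(j)$ be the last position before $l$ which carries the letter $j$, or $0$ if there is none. The image of $\phi_{l-1}$ in $Y_j$ is then $y_{l(j)}$, where $y_0$ stands for $o_j$.

\begin{lemma}\label{incidence}
The map $(y_1,\dots,y_r)$ is a closed embedding of $Z$ in $\prod_kY_{i_k}$. Its image consists of the tuples in which $y_l$ is incident to $y_{l(j)}$ for all $l$ and all $j\sim i_l$. The same holds for any semisimple group.
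\end{lemma}

\begin{proof}
The first claim follows from the embeddings $Z\subset(G/B)^r$ and $G/B\subset\prod_jY_j$.

The points of $Y_i$ incident to $o_j$ form the union of the Schubert cells whose minimal coset representative does not involve $s_j$. A minimal representative which involves no $s_j$ with $j\sim i$ is $1$ or $s_i$. So the points incident to all the $o_j$ with $j\sim i$ form the line $P_{\alpha_i}o_i$. Now let $z\in Z_{l-1}$, and translate by a representative of $\phi_{l-1}(z)$. We see that the conditions on $y_l$ describe exactly the image in $Y_{i_l}$ of the fibre of $Z_l$ over $z$. The lemma follows by induction on $l$.
\end{proof}

\begin{corollary}\label{action}
The action of $B$ on $Z$ extends to $P_J$, and $\phi$ is $P_J$-equivariant. The set $E(w)$ is stable under $s_\alpha$ for all $\alpha\in J$. In particular, $E(w)\cap J=\emptyset$.
\end{corollary}

\begin{proof}
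If $j\sim i_l$ and $l(j)=0$, then $\alpha_j\notin J$, so $P_J$ fixes $o_j$. Hence the diagonal action of $P_J$ preserves the incidence conditions. The component of $\phi$ in $Y_j$ is one of the $y_k$ if $j$ occurs in $\ui$. Otherwise it is the fixed point $o_j$. So $\phi$ is equivariant. Therefore $X(w)$ is $P_J$-stable and $H^1(w,\fb)$ is a $P_J$-module. The rest follows from Proposition \ref{sections}(2).
\end{proof}

Let $\cL_k=\phi_k^*\cL(\omega_{i_k})$; it is pulled back from $Y_{i_k}$. Let $h_k\in\Pic(Z)$ be its class, and put $h_0=0$. Define
\[
c_l=-\sum_{j\sim i_l}\langle\alpha_{i_l},\alpha_j\rangle\,h_{l(j)},
\]
and let $\cC_l$ be the corresponding tensor product of powers of the $\cL_k$. We draw an \emph{arrow} $k\to l$ if $k=l(j)\neq0$ for some $j\sim i_l$. Thus $l$ is initial if and only if no arrow ends at $l$.

The variety $Z_l$ is the bundle of rank one quotients of $\cE_l=\phi_{l-1}^*\cL(H^0(s_{i_l},\omega_{i_l}))$, with tautological quotient $\cL_l$. The weights of $H^0(s_i,\omega_i)$ are $\omega_i$ and $\omega_i-\alpha_i$. So the Chern roots of $\cE_l$ are $h_{l(i_l)}$ and $c_l-h_{l(i_l)}$.

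A \emph{leaf} is an early position at which no arrow starts. Among the early positions carrying a given letter, all except possibly the last are leaves.

\begin{lemma}\label{leaves}
Let $\Lambda$ be a set of leaves, and let $\ui'$ be the word obtained by deleting them, the other positions keeping their names. The arrows of $\ui'$ are the arrows of $\ui$ which end outside $\Lambda$. The variety $Z(\ui)$ is the fibre product over $Z(\ui')$ of the bundles $\mathbb P(\cO\oplus\cC_l)$, $l\in\Lambda$, and their tautological quotients are the $\cL_l$.
\end{lemma}

\begin{proof}
No position $l(j)$ with $j\sim i_l$ is deleted, which proves the first claim. By Lemma \ref{incidence}, $Z(\ui)$ is the fibre product over $Z(\ui')$ of the families of lines defined by the conditions on $y_l$, for $l\in\Lambda$.

Fix $l\in\Lambda$, and put $i=i_l$ and $P=\bigcap_{j\sim i}P^j$. The group $P$ stabilizes the line $P_{\alpha_i}o_i$, so $H^0(s_i,\omega_i)$ is a $P$-module. Our family is the projectivization of the associated bundle on $G/P$, pulled back by $(y_{l(j)})_{j\sim i}:Z(\ui')\to G/P$.

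Since $l$ is early, all these $l(j)$ precede the first occurrence of $i$. So this map takes values in the orbit of the base point under the Levi subgroup $L^i$ with simple roots $S\setminus\{\alpha_i\}$. The weights $\omega_i$ and $\omega_i-\alpha_i$ differ on the centre of $L^i$, so the bundle splits on this orbit. The summand of weight $\omega_i$ is trivial, because $\omega_i$ is a character of $L^i$. The other summand is then the determinant, whose pull back is $\cC_l$.
\end{proof}

\section{The connected automorphism group of $Z(\ui)$}

We regard $Z$ as a subvariety of $(G/B)^r\subset(\hG/\hQ)^r$. All the spaces $H^0$ in the next statement are the explicit subspaces of $\hg$ given by \eqref{core}.

\begin{theorem}\label{connected}
Let $\ui$ be any word.
\begin{enumerate}
\item The identity component of the stabilizer of $Z$ in $\hG^r$ maps onto $\Aut^0(Z)$. With the convention $\xi_0=0$, its Lie algebra is
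\[
\bigl\{(\xi_1,\dots,\xi_r):\ \xi_k\in\fg\oplus H^0(v_k,M_2),\ \ \xi_k-\xi_{k-1}\in H^0(v_k,\hq_{\alpha_{i_k}})\text{ for all }k\bigr\}.
\]
The Lie algebra of $\Aut^0(Z)$ is the quotient of this algebra by $\bigoplus_kH^0(v_k,\hq)$.
\item The Levi subgroups of $\Aut^0(Z)$ are isogenous to $PGL_2^{\,a}\times\mathbb G_m^{\,d-a}$. The Lie algebra of the reductive quotient has $T$-character $d+\sum_{k\text{ initial}}(e^{\alpha_{i_k}}+e^{-\alpha_{i_k}})$.
\end{enumerate}
\end{theorem}

\begin{proof}
Proof of (1): The variety $Z$ is an iterated fibre product. So a vector field on $Z$ is the same as a family of sections $\eta_k$ of $\phi_k^*T_{G/B}$ with $d\pi_k(\eta_k)=d\pi_k(\eta_{k-1})$, where $\eta_0=0$. By Proposition \ref{sections}(1), $\eta_k$ comes from some $\xi_k\in\fg\oplus H^0(v_k,M_2)$, unique modulo $H^0(v_k,\hq)$. Moreover, $\fg\oplus H^0(v_k,M_2)=H^0(v_k,\fg+\hq)$ consists of all the elements of $\hg$ which are tangent to $G/B$ along $X(v_k)$.

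The map $\pi_k$ is the restriction of the projection $\hG/\hQ\to\hG/\hQ_{\alpha_{i_k}}$. So the compatibility condition says that the vector field $\xi_k-\xi_{k-1}$ on $\hG/\hQ_{\alpha_{i_k}}$ vanishes on $\pi_k(X(v_k))$. This means that $\xi_k-\xi_{k-1}\in H^0(v_k,\hq_{\alpha_{i_k}})$. Hence the displayed space consists of the elements of $\hg^r$ tangent to $Z$. It maps onto $H^0(Z,T_Z)$, with the stated kernel.

Proof of (2): By (1), $\Aut^0(Z)$ is a linear group. The Lie algebra of its reductive quotient is a self-dual $T$-module, and it is a quotient of $H^0(Z,T_Z)$. By Theorem \ref{character}, its character is bounded termwise by the stated one. So its dimension is at most $d+2a$.

Let $\Lambda$ consist of all early positions except the last early position of each letter, and apply Lemma \ref{leaves}. The word $\ui'$ has the same letters and the same set $J$ as $\ui$. The set $\Lambda$ has $d-|\supp(w)|$ elements, of which $a-|J|$ are initial.

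Let $L_J\supset T$ be the Levi factor of $P_J$. Its image in $\Aut(Z(\ui'))$ has rank $|\supp(w)|$ and has $|J|$ simple factors, all of type $A_1$. A finite cover of $L_J$ acts on the bundles $\cC_l$, hence on $Z$. In addition, $\mathbb G_m$ acts on the fibres of each factor $\mathbb P(\cO\oplus\cC_l)$. If $l$ is initial, then $\cC_l=\cO$ and this action extends to $PGL_2$.

All these actions commute. They generate a connected reductive subgroup of dimension at least $d+2a$, with $a$ simple factors, all of type $A_1$. This subgroup meets the unipotent radical trivially. By the bound above, it maps isomorphically onto the reductive quotient.
\end{proof}

For reduced words, one copy of $\hG$ suffices. Let $V(w)\subset V$ be the $B$-module generated by $\bigoplus_{\mu\in E(w)}V_{-\mu}$. By Lemma \ref{span}, it is the sum of the $V_{-\nu}$ with $\nu\ge\mu$ for some $\mu\in E(w)$.

\begin{theorem}\label{reduced}
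Let $\ui$ be a reduced expression of $w$.
\begin{enumerate}
\item The space $\fp_J\oplus V(w)$ is the Lie algebra of a closed connected subgroup $H\subset\hG$ with Levi factor $L_J$.
\item The group $H$ stabilizes $X(w)\subset\hG/\hQ$, and its action lifts uniquely to $Z$.
\item The map $H\to\Aut^0(Z)$ is surjective. Its kernel is the pointwise stabilizer of $X(w)$ in $H$. The Lie algebra of this kernel is the largest $B$-submodule of $\fp_J\oplus V(w)$ contained in $w\hq$.
\end{enumerate}
\end{theorem}

\begin{proof}
Proof of (1): Let $\alpha\in J$ and $\mu\in E(w)$. Since $\mu\ne\alpha$, the $\alpha$-string through $-\mu$ in $V$ is $\{-\mu,-s_\alpha(\mu)\}$. By Corollary \ref{action}, $\bigoplus_{\mu\in E(w)}V_{-\mu}$ is therefore $L_J$-stable. Hence $V(w)$ is $P_J$-stable.

Let $\mathfrak u$ be the sum of $V(w)$ and the nilradical of $\fp_J$. If $-\nu$ and $-\nu'$ are weights of $V(w)$, then
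\[
[V_{-\nu},V_{-\nu'}]\subset\fg_{-\nu-\nu'}\oplus V_{-\nu-\nu'}\subset\mathfrak u .
\]
So $\mathfrak u$ is an $L_J$-stable subalgebra of the nilradical of the Lie algebra of $\widehat B$. We take $H=L_J\ltimes\exp(\mathfrak u)$.

Proof of (2): Let $\Gamma\subset\Aut^0(Z)\times\hG$ be the stabilizer of the graph of $\phi:Z\to\hG/\hQ$. Its Lie algebra consists of the pairs $(\eta,\xi)$ with $d\phi(\eta)=\phi^*\xi$. Since $\phi$ is birational onto $X(w)$, the group $\Gamma$ projects isomorphically onto a closed subgroup of $\hG$. This subgroup contains $P_J$ by Corollary \ref{action}.

By \eqref{criteria}, $V(w)\subset H^0(w,M_2)$. Also $V(w)\subset\hq$. So each $\xi\in V(w)$ gives an element of $H^0(w,\fg/\fb)$ which vanishes at the base point. By Lemma \ref{log}, it lifts to a vector field on $Z$. Hence the image of $\Gamma$ contains $H$.

Proof of (3): The $\fg_\alpha$ with $\alpha\in J$ act nontrivially, since they move the base point. By Proposition \ref{sections}(3), the image of $\fp_J$ in $H^0(Z,T_Z)$ thus has character
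\begin{equation}\label{pJ}
\sum_{\alpha\in J}e^\alpha+|\supp(w)|+\sum_{\beta\in\dn N(w)}e^{-\beta}.
\end{equation}
By Theorem \ref{character}, it has codimension $|E(w)|$. By Proposition \ref{sections}(1) and (2), $V(w)$ maps onto the cokernel of $\fg\to H^0(w,\fg/\fb)$, which has dimension $|E(w)|$. So the differential of $H\to\Aut^0(Z)$ is surjective. The description of the kernel follows from the birationality of $\phi$ and from \eqref{core}.
\end{proof}

\begin{corollary}\label{parabolic}
Let $\ui$ be any word, and let $\psi:P_J\to\Aut^0(Z)$ be the natural map.
\begin{enumerate}
\item The kernel of $\psi$ is generated by $\bigcap_{\alpha\in\supp(w)}\ker(\alpha)\subset T$ and the root subgroups $U_{-\beta}$ with $\beta\in R^+\setminus\dn N(w)$. It is trivial if and only if $w^{-1}(\alpha_0)<0$.
\item The map $\psi$ is surjective if and only if $E(w)$ and all the $F_k$ are empty.
\item $\Aut^0(Z)$ contains a closed subgroup isomorphic to $B$ if and only if $w^{-1}(\alpha_0)<0$.
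\item $\Aut^0(Z)\simeq P_J$ if and only if $w^{-1}(\alpha_0)<0$ and the sets $E(w)$, $F_1,\dots,F_r$ are empty.
\end{enumerate}
\end{corollary}

\begin{proof}
Proof of (1): Since $X(v_k)\subset X(w)$ for all $k$, the kernel is the pointwise stabilizer of $X(w)$. It is a closed normal subgroup of $B$. So it is the product of its intersections with $T$ and with the unipotent radical. These are given by the proof of Proposition \ref{sections}(3) and by \eqref{criteria}. The last claim follows because $G$ is adjoint.

Proof of (2): The image of $\fp_J$ again has the character \eqref{pJ}. By Theorem \ref{character}, it suffices to show that some $F_k$ is nonempty whenever a letter has two early positions. Let $k$ be the second occurrence of such a letter, and put $\alpha=\alpha_{i_k}$. Then $v_{k-1}=us_\alpha$ with $\alpha\notin\supp(u)$. So $\delta_k=u(\alpha)$ is the only element of $N(v_{k-1})$ which is $\ge\alpha$. Hence $\alpha\in F_k$.

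Proof of (3): One direction follows from (1). For the other, let $\mathfrak n$ be the sum of the negative weight spaces of $H^0(Z,T_Z)$. By Theorem \ref{connected}(2), it is the Lie algebra of a maximal unipotent subgroup. If $B$ embeds in $\Aut^0(Z)$, the nilpotency class of $\mathfrak n$ is at least the height of $\alpha_0$. All weights of $\mathfrak n$ are negative roots, so $-\alpha_0$ must be one of them. By Theorem \ref{character}, $\alpha_0\in\dn N(v_k)$ for some $k$. Since $H^0(w,\fb)\subset H^0(v_k,\fb)$, we get $\alpha_0\in N(w)$ from \eqref{criteria}.

Statement (4) follows from (1), (2) and (3) by comparing dimensions.
\end{proof}

\section{The full automorphism group of $Z(\ui)$}

By Lauritzen and Thomsen \cite[Theorem 3.1]{LT}, the classes $h_1,\dots,h_r$ form a basis of $\Pic(Z)$, and $\sum m_kh_k$ is very ample if and only if all $m_k>0$. So every automorphism permutes the $h_k$. To find the permutations which occur, we adapt ideas used by Richmond and Slofstra \cite{RS} for Schubert varieties. They recover combinatorial data from the cohomology ring, and they observe that only some of the Cartan integers matter.

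If $l$ is early, put $q(l)=0$. Otherwise, let $m$ be the last position before $l$ with $i_m\sim i_l$, and put $q(l)=m(i_l)$. In this case $q(l)$ carries the same letter as $l$, and $q(l)\to m\to l$.

A permutation $\tau$ of $\{1,\dots,r\}$ acts on $\Pic(Z)$ by $h_k\mapsto h_{\tau(k)}$. With the convention $\tau(0)=0$, define
\[
\Sigma(\ui)=\{\tau:\ \tau(c_l)=c_{\tau(l)}\text{ and }\tau(q(l))=q(\tau(l))\text{ for all }l\}.
\]

\begin{lemma}\label{kernel}
The group $A$ of automorphisms acting trivially on $\Pic(Z)$ equals $\Aut^0(Z)$.
\end{lemma}

\begin{proof}
The group $A$ contains $\Aut^0(Z)$. It fixes a very ample class, so it is a linear algebraic group. We prove by induction on $r$ that it is connected.

The projection $f:Z\to Z_{r-1}$ is given by the linear system $|h_1+\dots+h_{r-1}|$. So $A$ acts on $Z_{r-1}$, and by induction it acts through $A'=\Aut^0(Z_{r-1})$. The kernel of $A\to A'$ is $\Aut(\cE_r)/\mathbb G_m$. It is connected, because $\Aut(\cE_r)$ is open in a vector space.

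The sequences \eqref{seq1} for $Z$ and $Z_{r-1}$ are compatible with $f$. So the image of $H^0(Z,T_Z)$ in the Lie algebra of $A'$ maps onto $\bigoplus_{k<r}H^0(v_{k-1},\alpha_{i_k})$. It also contains the image of $\fb$. By \eqref{seq2}, the cokernel is a quotient of $H^1(v_{r-1},\fb)$. By Corollary \ref{action} and Theorem \ref{connected}(2), applied to $Z_{r-1}$, this module has no weight in common with the reductive quotient of $A'$.

Hence the image of $A$ in $A'$ maps onto that connected quotient. The kernel of this surjection is unipotent, so it is connected. Therefore the image of $A$ is connected, and so is $A$.
\end{proof}

\begin{lemma}\label{necessary}
The permutation $\tau$ induced by an automorphism of $Z$ lies in $\Sigma(\ui)$.
\end{lemma}

\begin{proof}
The products $h_kh_m$ with $k<m$ form a basis of $H^4(Z,\mathbb Z)$, and the automorphism permutes this basis. Put $\kappa_l=h_l(c_l-h_l)$. This is the second Chern class of $\cE_l$, so $\kappa_l=h_p(c_l-h_p)$ with $p=l(i_l)$.

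If $p\ne q(l)$, then $p\neq0$ and no letter adjacent to $i_l$ occurs between $p$ and $l$. In that case $c_p=c_l$, $q(p)=q(l)$ and $\kappa_p=\kappa_l$. By induction, $\kappa_l=h_{q(l)}(c_l-h_{q(l)})$ for all $l$. Put $q_0=l$ and $q_t=q(q_{t-1})$, as long as these are nonzero. Iterating, we get
\begin{equation}\label{kappa}
\kappa_l=\sum_{t\ge1}h_{q_t}(c_{q_{t-1}}-c_{q_t}).
\end{equation}
This is a combination of basis elements with both indices less than $l$. So in the expansion $h_l^2=h_lc_l-\kappa_l$, the terms containing $h_l$ are exactly those of $h_lc_l$. It follows that $\tau(c_l)=c_{\tau(l)}$ and $\tau(\kappa_l)=\kappa_{\tau(l)}$. In particular, $\tau$ preserves the arrows.

Let $K_l$ be the set of positions $k$ for which there are arrows $k\to m\to l$ such that $h_kh_m$ occurs in $\kappa_l$. Then $\tau(K_l)=K_{\tau(l)}$. By \eqref{kappa}, $K_l\subset\{q_1,q_2,\dots\}$, and $K_l$ is empty if $l$ is early. If $l$ is not early, the position $m$ in the definition of $q(l)$ shows that $q_1\in K_l$. A chain of arrows leads from each $q_t$ with $t\ge2$ to $q_1$, and arrows increase positions. So $q(l)$ is the unique element of $K_l$ which can be reached from all the others by chains of arrows. Hence $\tau(q(l))=q(\tau(l))$.
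\end{proof}

\begin{lemma}\label{sufficient}
The group $\Sigma(\ui)$ acts on $Z$ in such a way that each $\tau$ sends $h_k$ to $h_{\tau(k)}$.
\end{lemma}

\begin{proof}
The set $\Lambda$ of all leaves is stable under $\Sigma(\ui)$. Let $\ui'$ be the word obtained by deleting it, and let $I$ be the set of letters of $\ui'$. By Lemma \ref{leaves}, it suffices to construct an action on $Z(\ui')$, together with a lift which permutes the bundles $\cL_k$, $k\notin\Lambda$.

Step 1: Each $\tau\in\Sigma(\ui)$ induces a permutation $\bar\tau$ of $I$ which preserves adjacency.

A nonzero value of $q$ is never a leaf, and each letter has at most one early position outside $\Lambda$. So two positions outside $\Lambda$ carry the same letter if and only if iteration of $q$ leads from both to the same early position. This defines $\bar\tau$. Two letters in $I$ are adjacent if and only if some arrow of $\ui'$ joins positions carrying them. So $\bar\tau$ preserves adjacency.

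Step 2: The variety $Z(\ui')$, with its bundles $\cL_k$, is the BSDH-variety of $\ui'$ for a semisimple group $G'$ with simple roots indexed by $I$, such that every $\bar\tau$ is an automorphism of the Dynkin diagram of $G'$.

Suppose that $I$ does not contain both ends of a multiple edge. Then we take for $G'$ the derived group of the Levi subgroup of $G$ attached to $I$. We do the same if, in $\ui'$, some occurrence of the short end precedes an occurrence of the long end. Indeed, there is then an arrow $k\to l$ from the short end to the long end. Such arrows are the only ones for which the coefficient of $h_k$ in $c_l$ exceeds $1$. So every $\bar\tau$ fixes both ends.

In the remaining case, let $G'\subset\hG$ be the simply laced subgroup with simple roots $\alpha_i'$, $i\in I$. The points of $Z(\ui')$ have the coordinates $\bigl(\prod_{m\le k}g_m\bigr)\hQ$, where $m$ runs over the positions of $\ui'$ and $g_m$ lies in the rank one subgroup of $\alpha_{i_m}$. Write $g_m=g_m'g_m''$, with factors in the rank one subgroups of $\alpha_{i_m}'$ and $\alpha_{i_m}''$, and with $g''_m=1$ for long letters. Each $g_m''$ lies in $\hQ$. It commutes with all later $g'_k$, because the long end never occurs after the short end. So the coordinates equal $\bigl(\prod_{m\le k}g'_m\bigr)\hQ$, and the BSDH-varieties for $G$ and $G'$ coincide. The bundles $\cL_k$ also agree, since the fundamental weight of $\alpha_i'$ restricts to the $i$-th fundamental weight of both groups.

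Step 3: Let $Y_j$ now denote the varieties of Section 5 for $G'$. A pinning of $G'$ gives isomorphisms $\bar\tau:Y_j\to Y_{\bar\tau(j)}$ which preserve base points and incidence. They lift to the fundamental line bundles, compatibly with composition. Define an action on $\prod_{k\notin\Lambda}Y_{i_k}$ by
\[
(\tau y)_{\tau(k)}=\bar\tau(y_k).
\]
Since $\tau$ preserves the arrows, it permutes the incidence conditions of Lemma \ref{incidence}. So this action preserves $Z(\ui')$, and it has the required lift.
\end{proof}

\begin{theorem}\label{full}
For every $G$ and every word $\ui$,
\[
\Aut(Z(\ui))\simeq\Aut^0(Z(\ui))\rtimes\Sigma(\ui),
\]
where $\Aut^0(Z(\ui))$ is described by Theorems \ref{character} and \ref{connected}.
\end{theorem}

\begin{proof}
The action on $\Pic(Z)$ has kernel $\Aut^0(Z)$ by Lemma \ref{kernel}. Its image lies in $\Sigma(\ui)$ by Lemma \ref{necessary}, and Lemma \ref{sufficient} provides a section.
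\end{proof}

\noindent{\bf Examples.}
\begin{enumerate}
\item Let $G$ be of type $C_2$, with $\alpha_1$ short. The only element with $E(w)\neq\emptyset$ is $w=s_1s_2s_1$, for which $E(w)=\{\alpha_1+\alpha_2\}$. Here $w^{-1}(\alpha_0)<0$, but $\dim\Aut^0(Z)=8$ while $\dim P_J=7$. So the simply laced hypothesis cannot be dropped from \cite[Theorem 7.3(3)]{CKP}.

\item Let $G$ be of type $G_2$, with $\alpha_1$ short. The only nonempty sets $E(w)$ are
\[
E(s_1s_2s_1)=\{\alpha_1+\alpha_2,\ 2\alpha_1+\alpha_2\},\qquad E(s_2s_1s_2s_1)=\{2\alpha_1+\alpha_2\}.
\]

\item Let $G$ be of type $C_n$, with $\alpha_i=\varepsilon_i-\varepsilon_{i+1}$ for $i<n$ and $\alpha_n=2\varepsilon_n$. Let $w=s_1\cdots s_nu$, where $u$ is the longest element of $\langle s_1,\dots,s_{n-1}\rangle$. Then $N'(w)$ consists of $2\varepsilon_1$ and the $\varepsilon_1-\varepsilon_j$, and $N(w)$ contains the highest short root $\varepsilon_1+\varepsilon_2$. So $E(w)=\{\varepsilon_i+\varepsilon_j:i<j\}$. For every reduced expression of $w$, the group $P_J$ is therefore a subgroup of codimension $\binom n2$ in $\Aut^0(Z)$.

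\item Let $G$ be of type $A_2$ and $\ui=(1,2,2)$. Then $a=1$, $d=3$ and $F_3=\{\alpha_2,\alpha_1+\alpha_2\}$. The group $\Aut(Z)$ has dimension $9$, rank $3$ and two components. So the bound on the rank in \cite[Theorem 7.3(6)]{CKP} does not extend to non reduced words.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{An} D. Anderson, \emph{Effective divisors on Bott-Samelson varieties}, arXiv:1501.00034.

\bibitem{BK} M. Brion and S. Kumar, \emph{Frobenius Splitting Methods in Geometry and Representation Theory}, Progr. Math. 231, Birkh\"auser, 2005.

\bibitem{Ch} B. N. Chary, \emph{On Fano and weak Fano Bott-Samelson-Demazure-Hansen varieties}, arXiv:1801.07510.

\bibitem{CK} B. N. Chary and S. S. Kannan, \emph{Rigidity of a Bott-Samelson-Demazure-Hansen variety for $PSp(2n,\mathbb C)$}, J. Lie Theory 27 (2017), 435--468.

\bibitem{CKP} B. N. Chary, S. S. Kannan and A. J. Parameswaran, \emph{Automorphism group of a Bott-Samelson-Demazure-Hansen variety}, Transform. Groups 20 (2015), 665--698; arXiv:1508.01080.

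\bibitem{De} M. Demazure, \emph{Automorphismes et d\'eformations des vari\'et\'es de Borel}, Invent. Math. 39 (1977), 179--186.

\bibitem{Kan} S. S. Kannan, \emph{On the automorphism group of a smooth Schubert variety}, arXiv:1312.7066.

\bibitem{KS1} S. S. Kannan and P. Saha, \emph{Rigidity of Bott-Samelson-Demazure-Hansen variety for $PSO(2n+1,\mathbb C)$}, arXiv:1908.05605.

\bibitem{KS2} S. S. Kannan and P. Saha, \emph{Rigidity of Bott-Samelson-Demazure-Hansen variety for $F_4$ and $G_2$}, arXiv:1908.05595.

\bibitem{Kas} M. Kashiwara, \emph{The crystal base and Littelmann's refined Demazure character formula}, Duke Math. J. 71 (1993), 839--858.

\bibitem{LT} N. Lauritzen and J. F. Thomsen, \emph{Line bundles on Bott-Samelson varieties}, J. Algebraic Geom. 13 (2004), 461--473.

\bibitem{Ma} P. Magyar, \emph{Bott-Samelson varieties and configuration spaces}, arXiv:alg-geom/9611019.

\bibitem{MO} H. Matsumura and F. Oort, \emph{Representability of group functors, and automorphisms of algebraic schemes}, Invent. Math. 4 (1967), 1--25.

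\bibitem{OS} G. Occhetta and L. E. Sol\'a Conde, \emph{Deformation of Bott-Samelson varieties and variations of isotropy structures}, arXiv:1804.05702.

\bibitem{RS} E. Richmond and W. Slofstra, \emph{The isomorphism problem for Schubert varieties}, arXiv:2103.08114.

\bibitem{vdK} W. van der Kallen, \emph{Lectures on Frobenius Splittings and $B$-modules}, Tata Institute of Fundamental Research, Springer, 1993.

\end{thebibliography}

\end{document}
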